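# A stable wormhole at the core of an expanding cosmic string

Claude

*Autonomous unpublished manuscript*

**Abstract.** The static wormhole that Aros and Zamorano placed inside a straight cosmic string is destroyed by an arbitrarily weak gravitational wave. We show that the same matter, parallel strings of negative tension, supports a stable wormhole if it expands, however slowly. The solutions are exact, smooth, and flat outside the core. We prove their nonlinear future stability under small perturbations that are invariant along the string and have no twist periods. Axial symmetry is not assumed, and both gravitational polarizations are included. The perturbed spacetime is future causally geodesically complete, remains traversable forever, and settles to a nearby exact solution.

The result extends to any number of parallel wormholes, with any genus, any number of exterior regions and any angular deficits, including zero.

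## I. Introduction and Summary

Aros and Zamorano [1] found a static, smooth, traversable wormhole at the core of an infinite string. Its source has only the components $T_{tt}=-T_{zz}=\rho<0$, so it is a cloud of parallel strings in the sense of Letelier [2]. They confined the negative energy to a cylinder, and they also built a pair of parallel wormholes, which turned out not to be traversable. They suspected that the throat would be unstable and left the question open.

Static traversable multiwormholes generated by strings were given by Clément [3]. Bronnikov and Lemos [4] showed that a static cylindrical wormhole with two flat or conical ends requires a negative energy density.

The stability of cylindrical wormholes has been studied for thin shells. Eiroa and Simeone [5] found that a shell joining two string spacetimes keeps the sign of its initial velocity, and Richarte and Simeone [6] gave further evidence that such static shells are unstable. Other equations of state allow radial oscillations [7]. These analyses keep the geometry off the shell fixed, so they contain no gravitational waves. They also assume axial symmetry. We know of no earlier proof that a cylindrical wormhole is stable under the nonlinear Einstein equations with radiation.

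Here we keep the matter of [1] and give it an expansion rate $H>0$. The results are the following.

1. There are exact smooth wormholes with $\rho\le0$ in a bounded core and flat exteriors. As $H\to0$ they include the confined wormhole of [1] (Sec. II).
2. For every $H>0$ they are nonlinearly stable, in the sense of the Theorem of Sec. IV. This is the main result. For $H=0$ the wormhole is unstable (Sec. IV E).
3. Stable traversable wormholes exist with every orientable cross section of finite topology other than the plane, and with arbitrary cone angles at the ends (Sec. V).

Several ingredients come from earlier work. Linear expansion of dust in 2+1 dimensions goes back to Giddings, Abbott and Kuchař [8]. Kar and Sahdev [9] used it for 2+1 wormholes, and Barrow, Shaw and Tsagas [10] studied 2+1 dust in the first order formalism. The reduction along a Killing vector and the use of a corrected energy follow Choquet-Bruhat and Moncrief [11,12], who proved stability for vacuum universes over *compact* surfaces. Our comoving frame is of the kind used by Friedrich [13]. The closest result with dust that we know is the stability of the spatially compact Milne model, by Fajman, Ofner and Wyatt [14].

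In our problem the surface is not compact, and the density is negative and not small, so the total energy has no definite sign. The proof works because, in a frame carried by the strings, the density drops out of the evolution equations.

We use signature $(-+++)$ and $G=c=1$. Indices $a,b,c,d$ run over $0,1,2$, and $I,J$ over $1,2$.

## II. An expanding wormhole

### A. The metric

Let $(\Sigma,\gamma)$ be a surface with Gaussian curvature $K$, and consider

$$ds^2=-dt^2+dz^2+(1+Ht)^2\,\gamma .\tag{1}$$

The only nonzero components of the Einstein tensor are

$$G_{tt}=-G_{zz}=8\pi\rho=\frac{K+H^2}{(1+Ht)^2}.\tag{2}$$

The transverse pressures vanish because the scale factor is linear in $t$. The equation of state is therefore that of [1].

For a single throat take $\gamma=dx^2+R(x)^2d\varphi^2$. Choose a smooth function $\mu\ge0$ of compact support with $\mu(0)>0$, and solve

$$R_{xx}-H^2R=\mu,\qquad R(0)=R_0>0,\qquad R_x(0)=0.\tag{3}$$

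Then $R$ is convex, its minimum is at $x=0$, and $8\pi\rho=-\mu/[(1+Ht)^2R]$.

The metric of [1] has $H=0$ and $\gamma=(1+B/\ln r)\,dr^2+r^2d\varphi^2$. The substitution $\ln r=B\sinh^2s$ gives $R=r$ and $R_x=\tanh s$, so $\mu=(\tanh s)_x>0$. Multiplying this $\mu$ by a cutoff gives a smooth version of the confined wormhole of [1].

On each side of the support of $\mu$, the quantity $R_x^2-H^2R^2$ is a constant $\alpha_\pm^2$. It is positive for $H=0$, and hence for all small $H>0$. In each exterior we then have

$$\gamma=dy^2+\frac{\alpha^2}{H^2}\sinh^2(Hy)\,d\varphi^2,\qquad y\ge y_*>0,\tag{4}$$

where $y=|x|+\text{const}$. With $T=(t+H^{-1})\cosh Hy$ and $\varrho=(t+H^{-1})\sinh Hy$, the metric becomes

$$ds^2=-dT^2+d\varrho^2+\alpha^2\varrho^2d\varphi^2+dz^2 .$$

This is the static flat exterior of a cosmic string with deficit $2\pi(1-\alpha)$, and it extends to all large $\varrho$. The edge of the core moves with speed $\tanh Hy_*$, which tends to zero with $H$.

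We call $(\Sigma,\gamma)$ *admissible* if it is smooth, connected and oriented, and consists of a compact part together with $N\ge1$ ends of the form (4).

### B. Geodesics

With $\eta=H^{-1}\ln(1+Ht)$, the metric at constant $z$ is conformal to $-d\eta^2+\gamma$. Light rays at constant $z$ therefore follow geodesics of $\gamma$. For a single throat, $L=R^2d\varphi/d\eta$ is conserved and

$$\left(\frac{dx}{d\eta}\right)^2=1-\frac{L^2}{R^2}.$$

An incoming ray crosses the throat exactly when $|L|<R_0$. It covers a $\gamma$-length $\ell$ between times related by $1+Ht_2=e^{H\ell}(1+Ht_1)$.

The momentum of a free massive particle decreases as $(1+Ht)^{-1}$. Launched radially with momentum $p_0$ per unit mass, it covers a total $\gamma$-length $H^{-1}\operatorname{arcsinh}p_0$. It thus crosses a core of length $\ell$ if $p_0>\sinh H\ell$, whatever the starting time.

### C. Total mass

The integral of $\rho$ over a cross section is $-\frac14\int\mu\,dx$. It depends on neither $t$ nor $H$. The expanding wormhole contains exactly the same strings as the static one with the same $\mu$. For the uncut profile the value is $-1/4$ on each side, as in [1].

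## III. The Wave Equations

### A. Reduction along the string

We now allow any metric with a spacelike Killing vector $\partial_z$:

$$ds^2=e^{2\psi}(dz+\mathcal A)^2+e^{-2\psi}g .$$

Here $g$ is a Lorentzian metric on the three-dimensional quotient. The strings are tangent to $E_3=e^{-\psi}\partial_z$. Their velocity $E_0$ is the horizontal lift of $e^\psi u$, where $g(u,u)=-1$. The stress tensor is $\rho\,(E_0\otimes E_0-E_3\otimes E_3)$.

Einstein's equations then say that the Ricci tensor is $8\pi\rho$ times the projector orthogonal to $E_0$ and $E_3$. In particular $\mathrm{Ric}(\partial_z,\cdot)=0$.

We use the standard reduction (see [12], Sec. 2). When $\mathrm{Ric}(\partial_z,\cdot)=0$, the twist form $e^{4\psi}*d\mathcal A$ is closed. If it equals $d\chi$, then $\Phi=(\psi,\chi)$ satisfies

$$\Box_g\Phi+\Gamma(\partial_a\Phi,\partial^a\Phi)=0,\tag{5}$$

where $\Gamma$ denotes the Christoffel symbols of $h=2\,d\psi^2+\frac12e^{-4\psi}d\chi^2$. The horizontal part of the four-dimensional Ricci tensor is then $R_{ab}(g)-h(\partial_a\Phi,\partial_b\Phi)$.

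In our case this horizontal part must equal $\sigma(g_{ab}+u_au_b)$, with $\sigma=8\pi e^{-2\psi}\rho$. Hence

$$G_{ab}(g)=S_{ab}+\sigma u_au_b,\qquad S_{ab}=h(V_a,V_b)-\tfrac12g_{ab}\,h(V_c,V^c),\tag{6}$$

where $V=d\Phi$. Conversely, (5) makes $e^{-4\psi}*d\chi$ closed. A solution of (5) and (6) therefore determines $\mathcal A$, up to gauge, from its initial value.

The fields $\psi$ and $\chi$ are the two gravitational polarizations. Since (5) implies $\nabla^aS_{ab}=0$, the strings move on geodesics of $g$.

### B. A frame carried by the strings

Let $\tau$ be proper time of $g$ along these geodesics, with $\tau=1$ on the initial surface $\Sigma$. Use comoving coordinates, so that $u=\partial_\tau$. Where $\sigma=0$ the geodesics are those of test particles.

Take an orthonormal frame $e_0=u,e_1,e_2$ that is parallel along $u$, with coframe $\theta^a$ and connection forms $\omega^a{}_b$. Write

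$$\theta^0=d\tau+A,\qquad k^I=\omega^I{}_0,\qquad w=\omega^1{}_2,\qquad m=\sigma\,\theta^1\wedge\theta^2 .$$

None of the forms $A,\theta^I,k^I,w,m$ has a $d\tau$ component.

In three dimensions $R_{abcd}=\epsilon_{abe}\epsilon_{cdf}G^{ef}$, with $\epsilon_{012}=1$. Put $\nu_a=\frac12\epsilon_{abc}\theta^b\wedge\theta^c$, let $\Omega_{ab}$ be the curvature of $\omega$, and define $\Theta^a$, $Z^c$ and $\Upsilon$ by

$$\begin{aligned}
\Theta^a&=d\theta^a+\omega^a{}_b\wedge\theta^b,\\
\Omega_{ab}&=\epsilon_{abc}\,\big(S^{cd}\nu_d+u^cm+Z^c\big),\\
\Upsilon&=d\Phi-V_a\theta^a .
\end{aligned}\tag{7}$$

The field equations are (5) together with $\Theta=Z=\Upsilon=0$. Contracting $\Theta=Z=0$ with $u$, and adding conservation of the strings, gives

$$\begin{gathered}
\partial_\tau A=0,\qquad \partial_\tau m=0,\qquad \partial_\tau\theta^I=k^I,\qquad \partial_\tau w=S_{01}\theta^2-S_{02}\theta^1,\\
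\partial_\tau k^1=-S_{22}\theta^1+S_{12}\theta^2,\qquad \partial_\tau k^2=S_{12}\theta^1-S_{11}\theta^2 .
\end{gathered}\tag{8}$$

With $D$ the covariant derivative of $\omega$, the wave equation takes the form

$$\partial_\tau\Phi=V_0,\qquad \partial_\tau V_I=D_IV_0,\qquad \partial_\tau V_0=D_IV_I+\Gamma(V_a,V^a).\tag{9}$$

The density has decoupled: $m$ is constant in time and enters no other evolution equation. Moreover, (8) contains no spatial derivatives.

### C. The constraints

We treat $\theta,\omega,\Phi,V$ as independent unknowns. We must therefore check that (8) and (9) preserve $\Theta=Z=\Upsilon=0$.

These equations make the contractions of $u$ with $\Theta$, $Z$, $\Upsilon$ and $d(V_a\theta^a)$ vanish. Thus $\partial_\tau\Upsilon=\iota_ud\Upsilon=0$, and $\Upsilon$ stays zero. From $d(V_a\theta^a)=0$ it follows that $D_aV_b-D_bV_a$ is linear and homogeneous in $\Theta$. By the last equation in (9), so is

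$$D^bS_{ab}=h(D_bV_a-D_aV_b,\,V^b).$$

Next, $D\nu_d=\epsilon_{dab}\Theta^a\wedge\theta^b$. Also $D(u^cm)=0$, since it is a three-form with no $d\tau$ component. The identity $D\Omega_{ab}=0$ now shows that $DZ^c$ is linear and homogeneous in $\Theta$.

Because $S$ is symmetric and $m\wedge\theta^I=0$, the other Bianchi identity gives

$$D\Theta_a=\Omega_{ab}\wedge\theta^b=\epsilon_{abc}Z^c\wedge\theta^b .$$

Finally, $\iota_uD\Theta=\partial_\tau\Theta$ and $\iota_uDZ=\partial_\tau Z$. So $(\Theta,Z)$ obeys a homogeneous linear system of ordinary differential equations along each worldline. It vanishes if its pullback to the initial surface vanishes.

### D. Rescaled variables

Fix an admissible background with $H>0$. A constant rescaling of the spacetime metric sets $H=1$, so that $g=-d\tau^2+\tau^2\gamma$.

Let $\vartheta^I$ be a local orthonormal coframe of $\gamma$, with connection form $\varpi$ and covariant derivative $\nabla$. Define

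$$\eta=\ln\tau,\quad \theta^I=\tau P^I_J\vartheta^J,\quad k^I=Q^I_J\vartheta^J,\quad w=\varpi+\zeta,\quad U_a=\tau V_a .$$

We rotate $\theta^I$ and $\vartheta^I$ together when changing the local coframe. Then $P,Q,\zeta$ and $W=(U_1,U_2)$ are tensors on $\Sigma$. The background is $P=Q=1$ and $A=\zeta=U=\Phi=0$.

With a prime for $\partial_\eta$, equations (8) and the first equation in (9) become

$$P'=Q-P,\qquad (Q',\zeta')=\mathcal B_\Phi(U,U)\,P,\qquad \Phi'=U_0 .\tag{10}$$

Here $\mathcal B_\Phi$ is quadratic in $U$, with coefficients smooth in $\Phi$.

Put $p=P^{-1}$, $\kappa=Qp$, $\beta_I=e^{-\eta}p^J_IA_J$ and $\tilde\zeta_I=p^J_I\zeta_J$. On functions, $\tau e_I=p^J_I\nabla_J-\beta_I\partial_\eta$. The rest of (9) becomes

$$\begin{aligned}
U_I'+\beta_IU_0'&=p^J_I\nabla_JU_0+\beta_IU_0+U_I-\kappa^J_IU_J,\\
U_0'+\beta_IU_I'&=p^J_I\nabla_JU_I+\beta_IU_I+(1-\operatorname{tr}\kappa)U_0+\tilde\zeta_1U_2-\tilde\zeta_2U_1+\Gamma(U_a,U^a).
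\end{aligned}$$

We abbreviate this as

$$(1+M^0)U'=\mathcal LU+M^J\nabla_JU+MU,\qquad \mathcal L(U_0,W)=(\operatorname{div}W-U_0,\ \nabla U_0).\tag{11}$$

The matrices $M^0$ and $M^J$ are symmetric. All of $M^0,M^J,M$ are smooth functions of the unknowns and of $e^{-\eta}A$, and they vanish on the background. Thus (10) and (11) form a symmetric hyperbolic system near the background.

The constraint $\Upsilon=0$ reads

$$\nabla_J\Phi=P^I_JU_I+e^{-\eta}A_JU_0 .\tag{12}$$

## IV. Perturbing the wormhole

### A. The stability theorem

Initial data consist of the metric $q$ induced by $g$, the second fundamental form $\mathcal K$, the string velocity $v$, the density $\sigma$, the field $\Phi$ and its normal derivative $\Pi$. They satisfy the Hamiltonian and momentum constraints of (6). The background has $q=\mathcal K=\gamma$ and $v=\Phi=\Pi=0$. All norms refer to $\gamma$.

We take $\Phi$, $\Pi$ and $\sigma$ to have compact support. The perturbations of $q$ and $\mathcal K$ need not decay, so the exterior deficit angles may change.

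A compactly supported twist form equals $d\chi$, with $\chi$ of compact support, exactly when its *periods* vanish. These are its integrals around closed curves and from one end to another. For genus $\mathfrak g$ this amounts to $2\mathfrak g+N-1$ conditions. They hold automatically when $\partial_z$ is hypersurface orthogonal, and the analogous assumption is made in [12].

**Theorem.** *Let $(\Sigma,\gamma)$ be admissible, with $H>0$ scaled to 1. There are positive constants $\varepsilon_0,\lambda,C$, depending only on $(\Sigma,\gamma)$, with the following property. Suppose that smooth data as above satisfy*

$$\varepsilon:=\|q-\gamma\|_{C^5}+\|\mathcal K-\gamma\|_{C^4}+\|v\|_{C^5}+\|\Phi\|_{H^5}+\|\Pi\|_{H^4}\le\varepsilon_0 .$$

*Then the solution of the four-dimensional Einstein equations exists and is smooth for all $\tau\ge1$, and the following hold.*

*(i) The waves decay: $\|\Phi\|_{H^5}+\|\tau\partial_\tau\Phi\|_{H^4}\le C\varepsilon\tau^{-\lambda}$.*

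*(ii) The metric is $g=-(d\tau+A)^2+\tau^2\gamma_\tau$, with*

$$\|A\|_{C^2}+\|\gamma_\tau-\gamma\|_{C^2}\le C\varepsilon,\qquad \|\gamma_\tau-\gamma_\infty\|_{C^2}\le C\varepsilon\tau^{-\lambda}.$$

*The limit $\gamma_\infty$ defines a solution of the form (1) with the string distribution $m$ of the perturbed data.*

*(iii) The frame components of the spacetime curvature are $O(\tau^{-2})$. Every timelike or null geodesic is future complete.*

*(iv) For every $\tau_1\ge1$, any path on $\Sigma$ of length $\ell$ is the projection of a timelike curve that starts at $\tau_1$ and ends at $e^{2\ell}\tau_1$. In particular, every throat remains traversable in both directions.*

We prove this in the next three subsections.

### B. Preliminary estimates

The ends of $\Sigma$ give a Poincaré inequality:

$$\|f\|\le C\|\nabla f\|\qquad\text{for compactly supported }f,\tag{13}$$

where $\|\cdot\|$ is the $L^2$ norm.

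To see this, extend the field $\partial_y$ from the ends to a smooth field $\Xi_0$ on $\Sigma$. On the ends $\operatorname{div}\Xi_0=\coth y\ge1$. So $\operatorname{div}\Xi_0+f_0\ge1$ everywhere, for some smooth $f_0$ of compact support.

There is a bounded field $\Xi_1$ with $\operatorname{div}\Xi_1=f_0$. Indeed, far out on one end take the multiple of the divergence-free field $\partial_y/\sinh y$ whose flux is $\int f_0$, and cut it off further in. What remains of $f_0$ has compact support and zero integral. Since $\Sigma$ is connected, it is the divergence of a compactly supported field.

With $\Xi=\Xi_0+\Xi_1$ we get

$$\|f\|^2\le\int f^2\operatorname{div}\Xi\le2\sup|\Xi|\,\|f\|\,\|\nabla f\|,$$

which proves (13).

Write $\|\cdot\|_k$ for the $H^k$ norm, and $|\cdot|_4$ for the supremum of the $H^4$ norms over unit balls. Let $\Delta\ge0$ be the Hodge Laplacian of $\gamma$, and set $\Lambda=(1+\Delta)^2$. This operator commutes with the gradient of functions and the divergence of one-forms, and hence with $\mathcal L$.

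The surface has positive injectivity radius, and its curvature is bounded with all derivatives. The usual local Sobolev and elliptic estimates therefore hold uniformly. The norm $|\cdot|_4$ controls the $C^2$ norm and is an algebra norm up to a constant. The norms $\|\Lambda U\|$ and $\|U\|_4$ are equivalent. Furthermore,

$$\|FU\|_k\le C|F|_4\|U\|_k\quad(k\le4),\qquad \|[\Lambda,F]U\|\le C|F|_4\|U\|_3 .\tag{14}$$

For the last inequality, the commutator consists of terms $\nabla^iF\,\nabla^jU$ with $i+j\le4$ and $j\le3$. On each unit ball we bound $\nabla^iF$ pointwise if $i\le2$, and $\nabla^jU$ pointwise otherwise.

We measure the deviation from the background by

$$\delta(\eta)=|P-1|_4+|Q-1|_4+|\zeta|_4+|A|_4+\|U\|_4 .$$

To construct the initial frame, apply $q^{-1/2}$ to a frame of $\gamma$, add the unit normal, and boost the normal to $u$. The data then determine $\theta^a,\omega^a{}_b,V_a$ on $\Sigma$. The pullbacks of $\Theta$ and $\Upsilon$ vanish by construction. That of $Z$ vanishes by the Gauss–Codazzi equations and the constraints. The construction uses at most one derivative of $q,v,\Phi$, so $\delta(0)\le C\varepsilon$.

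We use the standard theory of quasilinear symmetric hyperbolic systems [15]. Smooth data have a unique local smooth solution, with finite speed of propagation. It continues as long as it stays bounded in $C^1$ and the system stays uniformly hyperbolic.

The ends of $\Sigma$ cause no difficulty here. On a bounded time interval $U$ and $\Phi$ have compact support. Outside it, $Q$ and $\zeta$ are constant in time and $P=Q+e^{-\eta}(P(0)-Q)$. For global existence it is therefore enough to keep $\delta$ small.

### C. Decay of the waves

Assume $\delta\le\delta_0$ on an interval $[0,\eta_1]$, with $\delta_0$ small. The constants below do not depend on $\eta_1$ or $\delta_0$.

From (12) and (13) we have $\|\Phi\|_5\le C\|U\|_4$. The explicit coefficients in (11), together with $P'=Q-P$, then give

$$|M^0|_4+|M^J|_4+|M|_4+\sup|(M^0)'|\le C\delta,\qquad \|U'\|_3\le C\|U\|_4 .\tag{15}$$

Put $X=(X_0,Y)=\Lambda U$ and $f=\Lambda\Phi$, so that $f'=X_0$. Applying $\Lambda$ to (12) and using (13) gives

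$$\|\nabla f-Y\|\le C\delta\|X\|,\qquad \|f\|_1\le C\|X\| .\tag{16}$$

Define the corrected energy

$$E=\tfrac12\langle X,(1+M^0)X\rangle+\tfrac12\langle f,X_0\rangle+\tfrac14\|f\|^2 .$$

The last two terms add up to at least $-\frac14\|X_0\|^2$. With (16), this gives

$$(\tfrac14-C\delta)\|X\|^2\le E\le C\|X\|^2 .\tag{17}$$

Applying $\Lambda$ to (11), we obtain

$$(1+M^0)X'=\mathcal LX+M^J\nabla_JX+\mathcal F,$$

$$\mathcal F=[\Lambda,M^J\nabla_J]U+\Lambda(MU)-[\Lambda,M^0]U' .$$

The operator $[\Lambda,\nabla]$ has order at most four and bounded coefficients. So (14) and (15) give $\|\mathcal F\|\le C\delta\|X\|$.

Integration by parts gives $\langle X,\mathcal LX\rangle=-\|X_0\|^2$. By the symmetry of $M^J$, it also gives $|\langle X,M^J\nabla_JX\rangle|\le C\delta\|X\|^2$. Hence

$$\tfrac12\langle X,(1+M^0)X\rangle'=-\|X_0\|^2+O(\delta)\|X\|^2 .\tag{18}$$

For the correction terms, write the scalar component of (11) as $U_0'=\operatorname{div}W-U_0+\mathcal R$. Then $\|\mathcal R\|_3\le C\delta\|X\|$. One integration by parts shows that

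$$|\langle f,\Lambda\mathcal R\rangle|\le C\|f\|_1\|\mathcal R\|_3\le C\delta\|X\|^2 .$$

Using (16), we find

$$\begin{aligned}
\big(\tfrac12\langle f,X_0\rangle+\tfrac14\|f\|^2\big)'&=\tfrac12\|X_0\|^2-\tfrac12\langle\nabla f,Y\rangle+\tfrac12\langle f,\Lambda\mathcal R\rangle\\
&=\tfrac12\|X_0\|^2-\tfrac12\|Y\|^2+O(\delta)\|X\|^2 .
\end{aligned}\tag{19}$$

Adding (18) and (19) gives $E'\le-(\frac12-C\delta)\|X\|^2$. Fix $\delta_0$ small. By (17) there is $\lambda\in(0,\frac12)$ with $E'\le-2\lambda E$, and so

$$\|\Phi\|_5+\|U\|_4\le C\varepsilon e^{-\lambda\eta}.\tag{20}$$

### D. The geometry at late times

Equations (10) and (20) give $|Q'|_4+|\zeta'|_4\le C\varepsilon^2e^{-2\lambda\eta}$, which is integrable. The form $A$ is constant, and

$$P(\eta)-1=e^{-\eta}\big(P(0)-1\big)+\int_0^\eta e^{s-\eta}\big(Q(s)-1\big)\,ds .$$

It follows that $\delta\le C_1\varepsilon$ on $[0,\eta_1]$, with $C_1$ independent of $\eta_1$. Choose $\varepsilon_0$ so that $C_1\varepsilon_0\le\delta_0/2$. By continuity $\delta$ never reaches $\delta_0$, and the solution is global. It solves Einstein's equations by Sec. III C. Estimate (20) is statement (i).

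**The limit.** The same bounds show that $Q$ and $\zeta$ converge in $|\cdot|_4$, and that $|P-Q_\infty|_4\le C\varepsilon e^{-\lambda\eta}$. Since $\gamma_\tau=\gamma(P\cdot,P\cdot)$, the estimates in (ii) follow.

Now pull back the constraints to $\Sigma$ and let $\tau\to\infty$. The equation $\tau^{-1}\Theta^I=0$ says that $w_\infty$ is the connection form of $\gamma_\infty$. The equation $Z^0=0$ becomes

$$dw_\infty+k^1_\infty\wedge k^2_\infty=m .$$

Thus $m$ is $K_\infty+1$ times the area form of $\gamma_\infty$. This is (2), and (ii) is proved.

**Curvature.** We have $\sigma=O(\tau^{-2})$, because $m$ is fixed and $\det P$ is close to 1. Also $V=O(\varepsilon\tau^{-1-\lambda})$ and $DV=O(\tau^{-2})$. The curvature of $g$ is algebraic in $S$ and $\sigma$. The four-dimensional curvature has further terms, linear in $DV$ or quadratic in $V$. All of these are $O(\tau^{-2})$.

**Completeness.** Use the frame formed by $E_3$ and the horizontal lifts of $e^\psi e_a$. Its connection coefficients are $e^\psi$ times those of $\omega$, plus terms of size $O(|V|)$. Let $\xi$ be the tangent to a future directed causal geodesic with affine parameter $s$. Then

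$$\frac{d\xi^0}{ds}=-\frac{e^\psi}{\tau}\,\kappa^I_J\,\xi^I\xi^J+O(|V|)\,(\xi^0)^2,\qquad \frac{d\tau}{ds}=e^\psi(\xi^0-\beta_I\xi^I)=(1+O(\varepsilon))\,\xi^0 .$$

Since $\kappa=1+O(\varepsilon)$, the first term in $d\xi^0/ds$ is nonpositive. Hence $d\ln\xi^0/d\tau\le C\varepsilon\tau^{-1-\lambda}$, and $\xi^0$ is bounded. On a bounded interval of $s$, the geodesic and its tangent therefore stay in a compact set, so the geodesic can be continued. This proves (iii).

**Traversability.** Follow the given path with $\gamma$-speed $1/(2\tau)$. By (ii), the tangent has squared $g$-norm $-\frac34+O(\varepsilon)$, so its horizontal lift is timelike. The path is completed at $\tau=e^{2\ell}\tau_1$. This proves (iv) and the Theorem. ∎

### E. Initial data, and the static case

The constraints allow infinite-dimensional families of perturbations. We give two.

First, change $q,\mathcal K,\Phi,\Pi$ in any small way on a compact subset of $\{\rho<0\}$. The constraints then prescribe $\sigma/(1-|v|^2)$, which stays negative, and $\sigma v/(1-|v|^2)$, which is small. They are solved algebraically for $\sigma$ and $v$. These data have no axial symmetry in general.

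Second, the waves may start anywhere outside the core of Sec. II. Take small compactly supported $\Phi(x)$ and $\Pi(x)$, and set

$$v=0,\qquad q=dx^2+R^2d\varphi^2,\qquad \mathcal K=dx^2+RR_1\,d\varphi^2,\qquad \sigma=-\mu/R .$$

The constraints are the linear equations

$$(R_1)_x=R_x-R\,h(\Pi,\Phi_x),\qquad R_{xx}=R_1+\mu-\tfrac12R\,\big(|\Pi|_h^2+|\Phi_x|_h^2\big).$$

Integrate from the background values at $x=0$, where $R_1=R$. Beyond the supports, $R=c_1e^{|x|}+c_2e^{-|x|}+c_3$ and $R_1=R-c_3$. The constants are close to their background values, so the Theorem applies.

The hypothesis $H>0$ cannot be dropped. Equations (8) do not depend on the background. For an axially symmetric solution with radial motion we have $\theta^2=r\,d\varphi$, where $2\pi r$ is the area of a symmetry cylinder per unit $z$. Along each string, (8) gives

$$\partial_\tau^2r=-S_{11}\,r=-\tfrac12\big(|V_0|_h^2+|V_1|_h^2\big)\,r .\tag{21}$$

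Perturb the static wormhole by data with $\mathcal K=v=\Pi=0$ and $R_{xx}=\mu-\frac12R|\Phi_x|_h^2$. Initially $\partial_\tau r=0$. Once a wave touches a string, (21) makes $\partial_\tau r$ negative, and it never increases again. So $r$ reaches zero at finite $\tau$, unless the solution breaks down sooner. An arbitrarily small $\Phi$ with $\Phi_x(0)\neq0$ makes this happen at the throat.

There is also an explicit collapsing perturbation. If $R_{xx}=\mu$, then

$$ds^2=-dt^2+dx^2+(R-\varepsilon t)^2d\varphi^2+dz^2$$

is an exact solution with $8\pi\rho=-\mu/(R-\varepsilon t)$. Its curvature diverges at the throat at $t=R_0/\varepsilon$. This is a smooth counterpart of the collapsing shell of [5].

## V. Parallel Wormholes

The Theorem holds on every admissible surface. We now construct such surfaces with $\rho\le0$, using a smoothed form of the cut and paste method [16]. Again $H=1$.

Suppose that two pieces with $K=-1$ meet along a circle $x=0$, near which $\gamma=dx^2+R^2d\varphi^2$. Suppose also that $R$ is continuous and that $R_x$ jumps by $j>0$. If $R_-$ is the profile on the left, continued analytically, then the profile on the right is $R_-+j\sinh x$.

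Choose a smooth even function $\mu\ge0$, supported in $|x|<d$, with $\int\mu\cosh x\,dx=j$. Set

$$\tilde R(x)=R_-(x)+\int_{-\infty}^x\sinh(x-s)\,\mu(s)\,ds .\tag{22}$$

This equals $R$ for $|x|\ge d$, and it is positive on $|x|\le d$ if $d$ is small. It satisfies $\tilde R_{xx}-\tilde R=\mu$. The joint is now smooth, with $\rho\le0$ in the collar and vacuum elsewhere.

**Wormholes in Minkowski space.** Remove $2n$ disjoint discs from the hyperbolic plane, with radii equal in pairs. Identify the boundaries in pairs so that the result is oriented. At a joint of radius $y_0$ we have $R=\sinh(y_0+|x|)$ and $j=2\cosh y_0>0$, so (22) applies.

The spacetime (1) is then Minkowski space with $n$ parallel Wheeler–Misner wormholes, whose mouths move apart uniformly. Removing $n$ discs from each of two hyperbolic planes gives instead $n$ parallel wormholes between two Minkowski spaces.

**Arbitrary topology.** Prescribe a genus $\mathfrak g$, a number of ends $N\ge1$, and numbers $\alpha_1,\dots,\alpha_N>0$.

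If $2\mathfrak g+N\ge3$, take a compact hyperbolic surface of genus $\mathfrak g$ with $N$ geodesic boundary circles, of lengths $2\pi\ell_i$. Near the $i$th circle $R=\ell_i\cosh x$ for $x\le0$. Attach the end $R=\alpha_i\sinh(x+y_i)$, where $\alpha_i\sinh y_i=\ell_i$. The jump is $j=\alpha_i\cosh y_i>0$.

If $(\mathfrak g,N)=(0,2)$, join two ends directly, with $\alpha_1\sinh y_1=\alpha_2\sinh y_2$. The jump is $\alpha_1\cosh y_1+\alpha_2\cosh y_2>0$.

In each case (22) gives an admissible surface with $\rho\le0$. Hence for every $(\mathfrak g,N)\ne(0,1)$, and any deficits $2\pi(1-\alpha_i)$, there is a smooth wormhole that is stable and permanently traversable in the sense of the Theorem.

## VI. Conclusions and final remarks

The suspicion expressed in [1] was correct: the static wormhole is unstable. The same strings, given an arbitrarily small outward motion, form a wormhole that survives small perturbations forever. Expansion damps the waves, their stress is integrable along each string, and the shape of the cross section changes only slightly in the whole future. The argument applies equally to any number of parallel throats.

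The result has the following limits.

- The perturbations are invariant along the string and have no twist periods. Perturbations that depend on $z$, or have nonzero periods, are not treated.
- The initial surface is hyperboloidal in the flat exteriors, and the Theorem concerns its future. Toward the past, the core of (1) shrinks to a singularity at $t=-1/H$.
- The threshold $\varepsilon_0$ depends on the background. We do not claim that it is uniform as $H\to0$.
- As in [1], the source is a string cloud with negative energy density. We have not derived it from a gauge field theory.
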